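\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\gg{{\bf g}}
\def\pp{{\mathbb P}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fc{{\mathfrak c}}
\def\fM{{\mathfrak M}}
\def\cR{{\mathcal R}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\sat{{\rm sat}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\Large\sc The Rees equations of de Jonqui\`eres parametrizations}
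\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\footnotetext{Mathematics Subject Classification: 13A30, 13D45, 13H10, 14E05, 14E07.}

\begin{abstract}
We study the Rees algebra of the base ideal $(If,g)$ of a de Jonqui\`eres parametrization whose underlying Cremona map is arbitrary. For general $f$ and any $g$, its equations are those of the Rees algebra of $(I,g)$, an explicit list of monoids, and a remainder whose vanishing we characterize. This settles a question of Hassanzadeh and Simis on birational downgrading. The answer is negative in general. For $g\in I$, downgrading the new syzygy produces all the equations if and only if every power of the base ideal of the inverse Cremona map is Ratliff--Rush closed. In this case, and in a non-zero-divisor case, we also decide exactly when the Rees algebra is Cohen--Macaulay. The results extend theorems of Cortadellas Ben\'{\i}tez--D'Andrea, Ramos--Simis and Weaver, which concern the identity map.
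\end{abstract}

\section{Introduction and notation}

Throughout, $k$ is an infinite field, $n\geq 1$, and
$$R=k[\xx]=k[x_0,\ldots,x_n],\qquad \fm=(\xx),\qquad R'=k[\yy]=k[y_0,\ldots,y_n].$$
Fix a Cremona map $\mathfrak G=(g_0:\cdots:g_n)$ of $\pp^n$ of degree $d$, with inverse $(g'_0:\cdots:g'_n)$ of degree $d'$. Neither tuple has a common factor. The base ideals are $I=(\gg)\subset R$ and $I'=(\gg')\subset R'$. The inversion factors $C\in R$ and $D\in R'$ are defined by $g'_i(\gg)=Cx_i$ and $g_i(\gg')=Dy_i$.

Let $f,g\in R$ be coprime forms of degrees $e\geq 1$ and $d+e$. Hassanzadeh and Simis \cite{HS} call the map
$$(fg_0:\cdots:fg_n:g):\pp^n\dashrightarrow\pp^{n+1}$$
a {\em de Jonqui\`eres parametrization}. Its base ideal is $J=(If,g)$. We write $z$ for the last coordinate of the target and $F\in R'[z]$ for the implicit equation. A {\em monoid} is a form of degree one in $z$. Let $\cI\subset k[\xx,\yy]$ and $\cJ\subset k[\xx,\yy,z]$ be the defining ideals of the Rees algebras $\cR(I)$ and $\cR(J)$. Both algebras have dimension $n+2$. A graded ring is {\em almost Cohen--Macaulay} if its depth is at least its dimension minus one.

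In \cite{HS} the ideal $\cJ$ is described in two indirect ways. It is a minimal prime of the ideal generated by $\cI$ and the downgraded syzygies of $J$ (\cite[Proposition 4.2]{HS}). It is also the saturation, with respect to $C$, of an ideal coming from a monoid parametrization (\cite[Theorem 4.5]{HS}). Neither description gives generators. In \cite[Question 4.4]{HS} it is asked whether, for general $f$, the ideal $\cJ$ is generated by $\cI$ and the downgraded syzygies once their extraneous factors are removed.

As far as we know, generators have been found only when $\mathfrak G$ is the identity. That case is due to Cortadellas Ben\'{\i}tez and D'Andrea \cite{CD}. Weaver \cite{W} gave another proof and showed that $\cR(J)$ is then almost Cohen--Macaulay, and is Cohen--Macaulay exactly when $e\leq n$. Ramos and Simis \cite{RS} and Weaver \cite{W} have parallel results for generalized de Jonqui\`eres transformations, again supported on the identity.

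Here $\mathfrak G$ is arbitrary. Our main results are the following.
\begin{itemize}
\item Theorem~\ref{main} concerns an explicit ideal $\cE\subset\cJ$, built from the Rees equations of $(I,g)$ and from monoids. For all $\mathfrak G,f,g$ it gives a necessary and sufficient condition for $\cJ=\cE$. For general $f$ it computes $\cJ/\cE$. If $f$ is general and $\cR((I,g))$ is Cohen--Macaulay, then $e$ monoids suffice and $\cR(J)$ is almost Cohen--Macaulay.
\item Theorem~\ref{twocases} treats the case where $g\in I$ and $f$ is general, and the case where $g$ is a non-zero-divisor modulo the saturated powers of $I$. In both, the expected downgraded equations generate $\cJ$ if and only if all powers of $I'$ are Ratliff--Rush closed. When this fails, the missing generators are listed as soon as $e$ reaches a bound depending only on $\mathfrak G$.
\item Theorem~\ref{CM} says that, in these two cases, $\cR(J)$ is Cohen--Macaulay if and only if $\cR(I)$ is Cohen--Macaulay and $m<-a(\gr_{I'}(R'))$. Here $m=\deg f$ in the first case and $m=\deg g$ in the second.
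\end{itemize}
Examples~\ref{unbounded} and~\ref{quintic} answer \cite[Question 4.4]{HS} in the negative, already for $n=2$. The first does so whatever meaning is given to ``extraneous factor''. We do not obtain a closed list of generators for every special $f$. For such $f$ we have the criterion of Theorem~\ref{main}(a) and the formula of Proposition~\ref{components}, which gives generators when $\cR(I)$ is normal.

Two ideas are borrowed. One is to map a simpler domain onto the Rees algebra and to view the kernel as a fractional ideal. This is due to Kustin, Polini and Ulrich \cite{KPU} and is used in \cite{BM,W}. The other is the observation of Costa, Ramos and Simis \cite{CRS} that adjoining the inversion factor to $\cR(I)$ gives the extended Rees algebra of $I'$.

Section~\ref{background} relates the saturated powers of $I$ to the Ratliff--Rush closures of the powers of $I'$. Section~\ref{equations} proves the general theorem, and Section~\ref{cases} works out the two special cases. Section~\ref{homological} deals with depth, with generalized de Jonqui\`eres transformations, and with the regularity of $J$ and its powers.

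\section{Blowup background}\label{background}

\subsection{A common field of fractions}

We work in the field $K=k(\xx,t)$ and identify $y_i$ with $g_it$. Set $u=Ct^{d'}$ and $s=u^{-1}$. The definitions of $C$ and $D$ give
\begin{equation}\label{dictionary}
x_i=g'_i(\yy)\,s,\qquad t=u^d/D.
\end{equation}
Hence $K=k(\yy,s)$, the element $s$ is transcendental over $k(\yy)$, and, as in \cite{Si,CRS},
$$A:=\cR(I)=R[It]=R'[I's],\qquad A[u]=A\oplus\bigoplus_{j\geq1}R'u^j .$$
We grade $k(\yy)[s,u,z]$ by giving $s$ degree $1$ and $\yy,z$ degree $0$. This is the {\em $\xx$-degree}. Subscripts and shifts on algebras and their modules refer to it.

Downgrading, in the sense of \cite{HS}, replaces a polynomial $\sum x_iQ_i$ by $\sum g'_iQ_i$. By (\ref{dictionary}), {\em modulo $\cI$ downgrading is multiplication by $u$}.

Put $w=gt$ and $\alpha=w/f=g(\gg')/(f(\gg')D)\in k(\yy)$. Taking $t/f$ as the Rees variable for $J$, we get $\cR(J)=A[\alpha]$. Therefore
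\begin{equation}\label{kernel}
\cP:=\cJ/\cI k[\xx,\yy,z]=A[z]\cap qK[z],\qquad\text{where } q:=fz-w .
\end{equation}
An element of $A[z]$ in a list of generators of $\cJ$ stands for any bihomogeneous lift to $k[\xx,\yy,z]$. To lift $ps^a$, where $p\in I'^aR'[z]$, write $p$ as a form of degree $a$ in the $g'_i$ with coefficients in $R'[z]$, and replace $g'_i$ by $x_i$. Whenever $F\in I'^aR'[z]$ we set
$$F_a:=Fs^a\in\cP .$$
Thus $F_0=F$, and $F_{a-1}$ is obtained from $F_a$ by downgrading.

\subsection{Saturated powers and Ratliff--Rush closures}

Let $B$ be a Noetherian domain with field of fractions $K$. The annihilator of the class of $a/b$ in $K/B$ is $(b):a$. So the associated primes of $K/B$ are the primes $P$ with $\depth B_P=1$, which we call {\em primes of depth one}. For an ideal $\mathfrak a$, the associated primes of the $\mathfrak a$-torsion submodule of $K/B$ are the primes of depth one that contain $\mathfrak a$.

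\begin{Lemma}\label{transform}
Let $B\subset k(\yy)[s]$ be a finitely generated graded $A$-subalgebra with $B_0=R'$. Set
$$\fn=B_{>0},\qquad T(B)=\bigcup_j\,(B:_K\fn^j),\qquad E(B)=(T(B)/B)_{>0}.$$
\begin{enumerate}
\item[{\rm (a)}] $T(B)$ is a graded ring, $T(B)_0=R'$, and $T(B)_{-j}\subset R'u^j$ for $j>0$.
\item[{\rm (b)}] $E(B)$ is a finitely generated torsion $R'$-module.
\item[{\rm (c)}] $E(B)=0$ if and only if no prime of depth one strictly contains $\fn$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The ring $T(B)$ is a graded subring of $B[x_0^{-1}]\subset k(\yy)[s,u]$, and $T(B)/B=H^1_\fn(B)$. The components of this module are finitely generated over $R'$ and vanish in large degree (\cite[15.1.5]{BS}). Each $B_a$ with $a\geq0$ has rank one over $R'$, so (b) follows.

The ring $T(B)_0\subset k(\yy)$ is finite over $R'$, hence equals $R'$. If $pu^j\in T(B)$ with $p\in k(\yy)$, then $p\,(g'_i)^j=x_i^jpu^j\in R'$ for all $i$. Since the $g'_i$ have no common factor, $p\in R'$. This proves (a).

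By (a) and (b), $E(B)$ is the $R'$-torsion submodule of $T(B)/B$. It is nonzero exactly when some associated prime of $T(B)/B$ meets $R'\setminus\{0\}$. This is (c).
\end{proof}

We write $T=T(A)$ and $E=E(A)$. Recall from \cite{RR} that the Ratliff--Rush closure of $I'^a$ is $\widetilde{I'^a}=\bigcup_j (I'^{a+j}:I'^j)$. For $a\leq0$ we set $\widetilde{I'^a}=R'$.

\begin{Proposition}\label{duality}
For every Cremona map,
$$T=\bigoplus_{b\geq0}(I^b)^{\sat}\,t^b=\bigoplus_{a\in\mathbb Z}\widetilde{I'^a}\,s^a .$$
In particular $E\simeq T/A[u]$, and the following conditions are equivalent to $E=0$.
\begin{enumerate}
\item[{\rm (i)}] All powers of $I'$ are Ratliff--Rush closed.
\item[{\rm (ii)}] $\bigoplus_b(I^b)^{\sat}t^b=R[It,Ct^{d'}]$.
\item[{\rm (iii)}] For every $b$, the ideals $I^b$ and $(I^b)^{\sat}$ agree in degrees greater than $bd$.
\end{enumerate}
They hold if $A$ satisfies Serre's condition $(S_2)$ or is almost Cohen--Macaulay.
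\end{Proposition}
\begin{proof}
An element of $T$ is multiplied into $R[t]$ by a power of each $x_i$, so it lies in $R[t]$. This gives the first equality. Likewise, it is multiplied into $R'[s,u]$ by a power of each $g'_i$, so it lies in $R'[s,u]$. For $p\in R'$ and large $j$, the inclusion $\fm^jps^a\subset A$ means $pI'^j\subset I'^{a+j}$. This gives the second equality, and the equivalences follow.

An associated prime $P$ of $E$ has depth one. It contains $\fm$, and it contains $I'$ because a power of $I'$ kills $\widetilde{I'^a}/I'^a$. Hence $\hht P\geq1+\hht I'\geq3$. This is impossible if $A$ satisfies $(S_2)$ or is almost Cohen--Macaulay.
\end{proof}

\begin{Definition}\rm
We say that $\mathfrak G$ {\em satisfies} (RR) if these equivalent conditions hold. We let $\rho$ be the largest $a$ with $\widetilde{I'^a}\neq I'^a$, and put $\rho=0$ under (RR).
\end{Definition}

The implication from $(S_2)$ to (ii) is essentially \cite[Theorem 2.1]{CRS}. The almost Cohen--Macaulay case covers, for instance, all plane de Jonqui\`eres maps and their higher dimensional analogues with identity support (\cite{RS}).

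\section{The Rees equations}\label{equations}

\subsection{Graded components}

We begin with a formula valid for all $f$ and $g$. Its second part is a form of the classical fact that, over a normal domain, the relations of a fraction are generated by linear ones. Write $F=F'z-F''$, where $\alpha=F''/F'$ in lowest terms.

\begin{Proposition}\label{components}
For every $a\geq0$ one has $\cP_a=F\cdot(I'^aR'[z]:F)\,s^a$. If $A$ is normal, then $\cJ$ is generated by $\cI$ and the monoids $cFs^a$, where $a\geq0$ and $c\in I'^a:(F',F'')$.
\end{Proposition}
\begin{proof}
We have $A[z]_a=I'^aR'[z]s^a$, and a polynomial in $R'[z]$ vanishes at $\alpha$ exactly when $F$ divides it. This proves the formula.

Suppose that $A$ is normal. Extend the valuation $\nu$ of each height one prime of $A$ to $K[z]$ by taking the minimum over the coefficients. For $p\in R'[z]$, Gauss's lemma shows that $pFs^a\in A[z]$ if and only if $\nu(p)+\nu(Fs^a)\geq0$ for all $\nu$. This condition passes from $p$ to each of its coefficients.
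\end{proof}

\subsection{The main theorem}

From now on $L=(I,g)$, $B=\cR(L)=A[w]$ and $\fn=B_{>0}=(\xx,w)B$. Write $g(\gg')/D=\gamma/\delta$ with $\gamma,\delta\in R'$ coprime. Then
$$w=\frac{\gamma}{\delta}\,s^e,\qquad \Phi:=q\,\delta u^e=f(\gg')\,\delta z-\gamma\in R'[z].$$
So Lemma~\ref{transform} applies to $B$, and $B_a=A_a$ for $a<e$.

Let $\cL\subset k[\xx,\yy,W]$ be the defining ideal of $B$, where $W\mapsto w$. Let $\cL(fz)\subset k[\xx,\yy,z]$ be the ideal generated by the results of substituting $fz$ for $W$. Then
$$k[\xx,\yy,z]/\cL(fz)=B[z]/(q).$$
The ideals $\cJ$ and $\cL(fz)$ agree once $f$ is inverted, so any description of $\cJ$ has to account for the equations of $B$. Define
$$\cE:=\cL(fz)+\big(\,c\,\Phi s^a\ \big|\ 0\leq a<e,\ \ c\in I'^a:\gamma\,\big).$$
The listed monoids lie in $A[z]$ because $f(\gg')\in I'^e$. By (\ref{kernel}), $\cE\subset\cJ$.

\begin{Definition}\rm
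A prime of $B$ is {\em critical} if it has depth one and contains $f$ and $w$. The form $f$ is {\em transversal} if every critical prime contains $\fm$, or equivalently $\fn$.
\end{Definition}

Since $B/\fn=R'$, the prime $\fn$ has height one. It is therefore always critical.

\begin{Lemma}\label{general}
Given $\mathfrak G$ and $g$, a general form $f$ of degree $e$ is transversal. More explicitly, $f$ is transversal if it is a non-zero-divisor on $R/(L^b)^{\sat}$ for all $b$.
\end{Lemma}
\begin{proof}
A critical prime $P$ is one of the finitely many associated primes of $B/wB$. Those not containing $\fm$ meet $R_e$ in proper subspaces, which proves the first claim.

For the second, $P\cap R$ is associated to $L^b/gL^{b-1}$ for some $b\geq1$. It is then associated to $R/(g)$ or to $R/L^{b-1}$. As it contains $f$, the first is impossible, and the second forces $P\cap R=\fm$.
\end{proof}

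For example, if $\mathfrak G$ has finitely many base points, it is enough that $f$ and $g$ do not both vanish at one of them.

\begin{Theorem}\label{main}
Let $J=(If,g)$ define any de Jonqui\`eres parametrization.
\begin{enumerate}
\item[{\rm (a)}] $\cJ=\cE$ if and only if $\fn$ is the only critical prime.
\item[{\rm (b)}] If $f$ is transversal, then $F=\Phi$ up to a scalar, and
$$\cJ/\cE\simeq\big(0:_{E(B)[z]}q\big)(-e),$$
the class of $h\in T(B)[z]$ corresponding to the equation $qh$. Moreover, $\cJ=\cE$ if and only if $E(B)=0$. This condition does not involve $f$, and it holds if $B$ satisfies $(S_2)$.
\item[{\rm (c)}] If $f$ is transversal and $B$ satisfies $(S_3)$, then $F\in I'^{e-1}R'[z]$,
$$\cJ=\cL(fz)+(F_0,\ldots,F_{e-1}),$$
and $\depth\cR(J)\geq\min\{\depth B,\,n+1\}$. In particular, $\cR(J)$ is almost Cohen--Macaulay if $B$ is Cohen--Macaulay.
\end{enumerate}
\end{Theorem}
\begin{proof}
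Set $\cK=\cJ/\cL(fz)=(B[z]\cap qK[z])/qB[z]$. Division by $q$ gives
\begin{equation}\label{torsion}
\cK\simeq 0:_{(K/B)[z]}q .
\end{equation}
Let $0\leq a<e$ and $c\in I'^a:\gamma$. Then $c\,\Phi s^a=qh$ with $h=c\,\delta u^{e-a}$, and
\begin{equation}\label{killed}
\fm^{e-a}h\subset B,\qquad wh=c\gamma s^a\in B .
\end{equation}
Hence $h\in T(B)$, and the image of $\cE$ in $\cK$ is concentrated in degrees less than $e$.

(b) Suppose that $h=\sum h_iz^i\in K[z]$ and $qh\in B[z]$. This says that $fh_{i-1}-wh_i\in B$ for all $i$. By descending induction a power of $f$ multiplies each $h_i$ into $B$. By ascending induction so does a power of $w$. The $(f,w)$-torsion submodule of $K/B$ has the critical primes as its associated primes. Since $f$ is transversal, this submodule is $T(B)/B$. Thus
\begin{equation}\label{division}
qh\in B[z]\ \Longrightarrow\ h\in T(B)[z].
\end{equation}
As $q$ has degree $e$, we get $\cK_e=0$ and $\cK_{>e}\simeq(0:_{E(B)[z]}q)(-e)$.

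Now let $qh\in B[z]$ have degree $a<e$. By Lemma~\ref{transform}(a), $h=pu^{e-a}$ with $p\in R'[z]$. Since $B_a=I'^as^a$, we have
$$\Big(f(\gg')z-\frac\gamma\delta\Big)\,p\in I'^aR'[z].$$
But $f(\gg')\in I'^a$, so $p\gamma/\delta\in I'^aR'[z]$. Hence $p=\delta c$ with $c\in(I'^a:\gamma)R'[z]$, and $qh=c\,\Phi s^a$. Therefore the image of $\cE$ in $\cK$ is exactly $\cK_{<e}$, which proves the isomorphism. The case $a=0$ gives $(F)=(\Phi)$.

If $E(B)\neq0$, it has a top nonzero component by Lemma~\ref{transform}(b). This component is killed by $q$, because $e\geq1$. So $\cJ=\cE$ if and only if $E(B)=0$. The claim about $(S_2)$ follows from Lemma~\ref{transform}(c).

(a) If $\fn$ is the only critical prime, then $f$ is transversal and $E(B)=0$ by Lemma~\ref{transform}(c). Hence $\cJ=\cE$ by (b).

Conversely, suppose that $\cJ=\cE$. Then $\fm^e\cK=0$ by (\ref{killed}). A critical prime $P$ is the annihilator of an element of $K/B$, and $q$ kills this element. By (\ref{torsion}), $P\supset\fm^e$. Thus $f$ is transversal, and (b) gives $E(B)=0$. By Lemma~\ref{transform}(c), $\fn$ is the only critical prime.

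(c) Here $E(B)=0$. Fix $0\leq a<e$ and put $\fc=I'^a:\gamma$. We show that $\fc=R'$.

If $pu^{e-a}\in T(B)$ with $p\in R'$, then $wpu^{e-a}\in T(B)_a=I'^as^a$, so $p\in\delta\fc$. Together with (\ref{killed}) this gives
$$H^1_\fn(B)_{a-e}=\fc\,\delta u^{e-a}\simeq\fc .$$
Suppose that $\fc$ is proper, and let $\fp$ be a minimal prime of $\fc$. It contains $I'$, so $P=\fp+\fn$ has height at least $3$. The module $H^1_\fp(\fc_\fp)\simeq(R'/\fc)_\fp$ is nonzero, and it is a graded component of $H^1_\fp(H^1_\fn(B_\fp))$. Since $H^0_\fn(B)=0$, the spectral sequence $H^i_\fp H^j_\fn\Rightarrow H^{i+j}_P$ embeds the latter module in $H^2_P(B_\fp)$. Hence $\depth B_P\leq2$, contradicting $(S_3)$.

So $\gamma\in I'^{e-1}$, and $\cJ=\cE$ has the stated generators. Furthermore, $\cK=\bigoplus_{a<e}R'[z]F_a$ is free of finite rank over $R'[z]$, so it has depth $n+2$. The ring $B[z]/(q)$ has the same depth as $B$. The exact sequence $0\to\cK\to B[z]/(q)\to\cR(J)\to0$ gives the bound on the depth.
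\end{proof}

Downgraded syzygies have degree at most one in $z$. So do all their factors, and so do the generators of $\cI$. The next example therefore gives a negative answer to \cite[Question 4.4]{HS} under any reading.

\begin{Example}\label{unbounded}\rm
Let $r\geq2$ and $d=2r$. Take
$$\mathfrak G=(x_0^d:x_0^{d-1}x_1:x_1^{d-1}x_2),\qquad g=x_0^2x_1^{d-2}x_2,$$
and let $f$ be a general linear form. We claim that $\cJ$ is not generated by polynomials of degree less than $r$ in $z$.

Since $g^r=x_1^{r-1}x_2\,g_0g_2^{r-1}$, the ideal $\cJ$ contains $f^rz^r-x_1^{r-1}x_2\,y_0y_2^{r-1}$. This polynomial does not vanish at the point $\xx=(0,0,1)$, $\yy=0$, $z=1$. Suppose that some bihomogeneous element of $\cJ$ of degree less than $r$ in $z$ does not vanish there either. Modulo $(\yy)$ it equals $cz^j$, with $1\leq j<r$, $c\in R$ and $c(0,0,1)\neq0$. Then $cg^j\in\sum_{i=1}^jI^ig^{j-i}$.

Set $x_2=1$ and localize at the origin. The ideals are monomial, so $g^i\in I^i$ for some $1\leq i<r$. The exponent of $x_0$ in $g^i$ is $2i<d-1$, so the only generator of $I^i$ that could divide $g^i$ is $x_1^{(d-1)i}$. It does not, and the claim follows.
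\end{Example}

\section{The inclusion case and the non-zero-divisor case}\label{cases}

In the two situations below, which correspond to those singled out in \cite[Section 3]{HS}, the answer depends on $\mathfrak G$ alone. We fix notation that treats them together.

\medskip
\noindent{\bf Case (I):} $g\in I$ and $f$ is transversal. Here $B=A$. Put
$$m=e,\qquad\theta=q,\qquad T^\circ=T.$$

\noindent{\bf Case (II):} $d\geq2$ and $g$ is a non-zero-divisor on $R/(I^b)^{\sat}$ for all $b\geq1$. Put
$$m=d+e,\qquad\theta=q/t,\qquad T^\circ=\bigoplus_{b\geq1}(I^b)^{\sat}t^b .$$

In Case (II), $f$ is any form prime to $g$. The hypothesis on $g$ holds for general $g$, since the powers of $I$ have finitely many associated primes in all. If the base locus of $\mathfrak G$ is finite, it says that $g$ vanishes at no base point. In both cases $\theta$ has degree $m$.

\begin{Lemma}\label{principal}
In Cases {\rm (I)} and {\rm (II)}, $\ T[z]\cap\theta K[z]=\theta\,T^\circ[z]$.
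\end{Lemma}
\begin{proof}
In Case (I), $\theta\in A[z]$ gives one inclusion. If $\theta h\in T[z]$, then $\theta\,\fm^jh\subset A[z]$ for some $j$. By (\ref{division}), $\fm^jh\subset T[z]$, and so $h\in T[z]$.

In Case (II), $q$ is a primitive polynomial over $R[t]$. So the left side is spanned by elements $qh$ with $h=\sum_{i=0}^{b-1}h_it^iz^{b-1-i}$ and $h_i\in R$. Put $h_b=0$. Then $qh\in T[z]$ if and only if
$$fh_i-gh_{i-1}\in(I^i)^{\sat}\qquad(1\leq i\leq b).$$
By descending induction on $i$, this is equivalent to $h_{i-1}\in(I^i)^{\sat}$ for all $i$, that is, to $th\in T^\circ[z]$.
\end{proof}

In degree zero the lemma allows us to take $F=\theta u^m$. Hence $F_a=\theta u^{m-a}$ whenever $F_a$ is defined. Set
$$\cD=\begin{cases}
(\cI,\ F_0,\ldots,F_e)&\text{in Case (I)},\\[2pt]
(\cI)+(fg_iz-gy_i\mid 0\leq i\leq n)+(F_a\mid a<m,\ F\in I'^aR'[z])&\text{in Case (II)}.
\end{cases}$$
These are the ideals that \cite[Question 4.4]{HS} suggests. In Case (I), $F_e=q$ is the one new syzygy of $J$, and the other $F_a$ are its downgrades. In Case (II), the Koszul syzygy $fg_iz-gy_i$ equals $\theta y_i$. Downgrading it $\ell\geq 1$ times gives $y_i\,Fs^{m-\ell}$, so the extraneous factor is $y_i$.

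\begin{Theorem}\label{twocases}
Assume Case {\rm (I)} or Case {\rm (II)}.
\begin{enumerate}
\item[{\rm (a)}] $\cJ=\cD$ if and only if $\mathfrak G$ satisfies {\rm (RR)}.
\item[{\rm (b)}] Suppose that $e\geq\rho$, which is automatic under {\rm (RR)}. Then $F_a$ is defined for all $a<m$, and $\cJ/\cD\simeq E[z](-m)$. Explicitly, choose forms $c_i\in(I^{b_i})^{\sat}$, with $b_i\geq1$ and $\deg c_i>b_id$, such that $c_1t^{b_1},\ldots,c_rt^{b_r}$ generate the $A$-module $E$. Then
$$\cJ=\cD+(\theta c_1t^{b_1},\ldots,\theta c_rt^{b_r}).$$
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $A^\circ=A\cap T^\circ$. This is $A$ in Case (I) and $(\yy)A$ in Case (II). Put
\begin{equation}\label{M}
M:=(A[u]\cap T^\circ)_{\geq-m}=A^\circ+Au+\cdots+Au^m .
\end{equation}
Since $T=R+T^\circ$, Proposition~\ref{duality} gives $T^\circ_{\geq-m}/M=E$.

(b) We have $T=A[u]+T_{>0}$ and $T_{>\rho}\subset A$. As $e\geq\rho$, it follows that $\fm^eT\subset A[u]$. Let $h\in T^\circ$. In Case (I) the coefficients of $\theta$ lie in $\fm^eA$. In Case (II), $\theta h=f\,(h/t)\,z-gh$ with $h/t\in T$. So in both cases $\theta h\in A[u][z]$.

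Since $A[u]_{\geq0}=A$, we get $\theta T^\circ_{\geq-m}\subset A[z]$. In particular $F_a$ is defined for all $a<m$. By (\ref{kernel}) and Lemma~\ref{principal},
$$\cP=\theta\,T^\circ_{\geq-m}[z].$$
By (\ref{M}), the image of $\cD$ in $A[z]$ is $\theta M[z]$. This proves (b).

(a) If (RR) holds, apply (b). Otherwise choose a homogeneous $h\in T^\circ\setminus A[u]$ of degree $\rho$. By Lemma~\ref{principal}, the coefficients of $\theta h$ lie in $T_{\rho+m}=A_{\rho+m}$. Thus $\theta h\in\cP$. But the image of $\cD$ lies in $\theta A[u][z]$, which does not contain $\theta h$.
\end{proof}

\begin{Remark}\label{irreducible}\rm
In Case (I) there are no extraneous factors to remove. Suppose that a lift of $F_a$ factors as $PP'$ with $P\in\cJ$. By Lemma~\ref{principal}, the image of $P'$ divides $u^{e-a}$ in $T[z]$, so it is a unit of $R'[s,u,z]$. The only such units in $A[z]$ are the nonzero constants. Since $P'$ is bihomogeneous, it is constant.
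\end{Remark}

\begin{Example}\label{quintic}\rm
Let $k$ be algebraically closed, and let $\mathfrak G$ be given by the plane quintics that are double at six general points. Its base ideal is not saturated (cf.\ \cite{HS1}). Indeed, the exceptional curve over a base point $p$ maps onto a conic. So the three quadratic initial forms at $p$ are independent, and $I$ is locally the square of the ideal of $p$. Therefore
$$\dim_k(I^{\sat})_6\geq28-18>9\geq\dim_kI_6,$$
and condition (iii) of Proposition~\ref{duality} fails. For every $e\geq 1$, every nonzero $g\in I_{5+e}$ and general $f$, the polynomials $F_0,\ldots,F_e$ are irreducible, and together with $\cI$ they fail to generate $\cJ$.
\end{Example}

\section{Depth and regularity}\label{homological}

\subsection{The Cohen--Macaulay property}

Write $H^i$ for local cohomology with support in $\fM=(\xx,\yy)$. Let
$$G'=\gr_{I'}(R')=A[u]/uA[u],$$
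a ring of dimension $n+1$. Its $a$-invariant $a(G')$ is the largest $\xx$-degree in which $H^{n+1}(G')$ is nonzero. We use two known facts.
\begin{enumerate}
\item[(F1)] If $A$ is Cohen--Macaulay, so is $G'$ (\cite{Hu}).
\item[(F2)] The projection $A\to R=A/(\yy)A$ induces the zero map $H^{n+1}(A)\to H^{n+1}(R)$.
\end{enumerate}
For (F2), let $X$ be the blowup of ${\rm Spec}\,R$ along $I$, and let $Z$ be the fiber over $\fm$. In degree zero in $t$, the Sancho de Salas sequence (\cite{Li}) identifies the image of the map with the kernel of $H^{n+1}_\fm(R)\to H^{n+1}_Z(X,\mathcal O_X)$. This kernel is zero because regular local rings are pseudo-rational (\cite{LT}).

\begin{Lemma}\label{truncation}
Suppose that $A$ is Cohen--Macaulay. For $j\geq0$ let $N_j=A[u]_{\geq-j}$. Then $\depth N_j\geq n+1$, and $H^{n+1}(N_j)_a\neq0$ if and only if $-j\leq a\leq a(G')$.
\end{Lemma}
\begin{proof}
On $\fm$-torsion modules, $H^i$ is local cohomology with support in $(\yy)$, and is computed degree by degree. The module $N_j/A=\bigoplus_{i=1}^jR'u^i$ is $\fm$-torsion and free over $R'$. Hence $\depth N_j\geq n+1$, and $H^{n+1}(N_j)\subset H^{n+1}(N_j/A)$ vanishes in degrees less than $-j$.

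Put $V^i=H^i(A[u])$. The module $A[u]/N_j$ is $\fm$-torsion and lives in degrees less than $-j$. So $H^i(N_j)_a=V^i_a$ for $a\geq-j$. In particular, $V^i_a=H^i(A)_a=0$ for large $a$. By (F1), multiplication by $u$ gives exact sequences
$$0\to V^{n+1}_{a+1}\to V^{n+1}_a\to H^{n+1}(G')_a\to V^{n+2}_{a+1}\to V^{n+2}_a\to0 .$$
By descending induction on $a$, we get $V^{n+2}=0$. The same sequences then show that $V^{n+1}_a\neq0$ if and only if $a\leq a(G')$.
\end{proof}

\begin{Theorem}\label{CM}
Assume Case {\rm (I)} or Case {\rm (II)}.
\begin{enumerate}
\item[{\rm (a)}] $\cR(J)$ is Cohen--Macaulay if and only if $\cR(I)$ is Cohen--Macaulay and $m<-a(G')$.
\item[{\rm (b)}] If $\cR(I)$ is Cohen--Macaulay and $m\geq-a(G')$, then $\depth\cR(J)=n+1$.
\item[{\rm (c)}] If $\cR(I)$ is not Cohen--Macaulay and {\rm (RR)} holds, then $\depth\cR(J)=\depth\cR(I)$.
\end{enumerate}
In particular, if $\cR(I)$ is almost Cohen--Macaulay, then so is $\cR(J)$.
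\end{Theorem}
\begin{proof}
Under (RR), the proof of Theorem~\ref{twocases} gives an exact sequence
\begin{equation}\label{ses}
0\to M[z](-m)\stackrel{\theta}{\longrightarrow}A[z]\to\cR(J)\to0 .
\end{equation}

{\em Step 1: the case where $A$ is Cohen--Macaulay.} Then (RR) holds, and (\ref{ses}) gives $\depth\cR(J)=\depth M$. We claim that $\depth M\geq n+1$, with $\depth M=n+2$ if and only if $m<-a(G')$. In Case (I) this is Lemma~\ref{truncation}, since $M=N_m$.

In Case (II) there is an exact sequence $0\to M\to N_m\to R\to0$. So $\depth M\geq n+1$, and $H^{n+1}(M)$ is the kernel of $H^{n+1}(N_m)\to H^{n+1}(R)$. The target vanishes in degrees $\geq-n$. By Lemma~\ref{truncation}, it now suffices to show that $a(G')\geq-n$.

Since $d\geq2$, the inverse map has base points. So $I'$ has a minimal prime $\fp$ of height at most $n$. The ring $G'_\fp$ is Cohen--Macaulay and standard graded over an Artinian local ring, and has dimension $\hht\fp$. Hence $a(G'_\fp)\geq-\hht\fp$. The $a$-invariant is minus the initial degree of the graded canonical module, and this module localizes. Thus $a(G')\geq a(G'_\fp)\geq-n$.

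This proves (b), and it proves (a) when $A$ is Cohen--Macaulay.

\smallskip
{\em Step 2: proof of {\rm (c)}.} Let $i=\depth A\leq n+1$. The module $M/A^\circ=N_m/A$ has depth $n+1$. So $H^j(A^\circ)\to H^j(M)$ is bijective for $j\leq n$ and injective for $j=n+1$. The map $H^j(A^\circ)\to H^j(A)$ is bijective for $j\leq n$, and it is surjective for $j=n+1$ by (F2). Consequently $\depth M=i$, and $H^i(M)_a\neq0$, where $a$ is the top degree of the Artinian module $H^i(A)$.

By (\ref{ses}), $\depth\cR(J)\geq i$. If the inequality were strict, then $\theta$ would induce an injection on the $(i+1)$st local cohomology with support in $(\fM,z)$, namely
$$H^i(M)(-m)\otimes_kz^{-1}k[z^{-1}]\longrightarrow H^i(A)\otimes_kz^{-1}k[z^{-1}].$$
In degree $a+m$ the source is nonzero and the target is zero. Hence $\depth\cR(J)=i$.

\smallskip
{\em Step 3: if $\cR(J)$ is Cohen--Macaulay, then {\rm (RR)} holds.} The argument is in the style of Sally's descent for superficial elements. Suppose that (RR) fails, and choose a homogeneous $h\in T\setminus A[u]$ of least degree $a$. Then $a>0$.

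A power of $\fm$ multiplies $h$ into $\cR(J)=A[\alpha]$, and so does some nonzero element of $R'$. The ideal $\fm A[\alpha]=A[\alpha]_{>0}$ is a nonzero prime which meets $R'$ in zero. So the annihilator of $h$ in $K/A[\alpha]$ lies in no prime of height one. As $A[\alpha]$ is Cohen--Macaulay, $h\in A[\alpha]$.

Write $h=p(\alpha)$ with $p\in A_a[z]$. By Lemma~\ref{principal}, $p-h=\theta h'$ with $h'\in T_{a-m}[z]$. Setting $z=0$ gives
$$h=p(0)-\theta(0)h'(0).$$
Here $\theta(0)$ is $-gt$ in Case (I) and $-g$ in Case (II), so it lies in $A$. Also $h'(0)\in A[u]$ by the minimality of $a$. Thus $h\in A[u]$, a contradiction.

By Steps 3 and 2, if $\cR(J)$ is Cohen--Macaulay then so is $A$. This completes (a). The last assertion follows from (a), (b), (c) and Proposition~\ref{duality}.
\end{proof}

For the identity map, $G'$ is a polynomial ring and $a(G')=-n-1$. Every coprime pair $f,g$ falls under Case (I), by Lemma~\ref{general}. Theorems~\ref{twocases} and~\ref{CM} then reduce to the results of \cite{CD} and \cite[Theorem A]{W}.

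\subsection{Generalized de Jonqui\`eres transformations}

The Cremona maps of $\pp^{n+1}$ studied in \cite{RS} also have base ideal $(If,g)$, but $f$ and $g$ involve a further variable $\xi$. The inclusion case carries over to them. We give $\xi$ the $\xx$-degree $0$.

\begin{Proposition}\label{generalized}
Let $f,g\in R[\xi]$ be coprime forms of degrees $e\geq1$ and $d+e$, with $g\in IR[\xi]$. Assume that every prime of depth one of $A[\xi]$ containing $f$ and $gt$ contains $\fm$. Let $m$ be the least $\xx$-degree of a nonzero component of $q=fz-gt$.

If {\rm (RR)} holds, then the Rees algebra of $(If,g)\subset R[\xi]$ is defined by $\cI$ and $q,qu,\ldots,qu^m$. If $A$ is Cohen--Macaulay, then this Rees algebra is almost Cohen--Macaulay, and it is Cohen--Macaulay if and only if $m<-a(G')$.
\end{Proposition}
\begin{proof}
The Rees algebra is the quotient of $A[\xi,z]$ by the ideal $A[\xi,z]\cap qK(\xi)[z]$. If $qh$ lies in this ideal, the proof of (\ref{division}) shows that $h\in T[\xi,z]=A[u][\xi,z]$. For any $h$ in the latter ring, $qh$ lies in $A[\xi,z]$ exactly when it has no component of negative degree. Comparing lowest components, this means that $h\in N_m[\xi,z]$. So the ideal equals $qN_m[\xi,z]$, which gives the generators. The remaining claims follow from Lemma~\ref{truncation}, as in Step 1 above.
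\end{proof}

For identity support the hypothesis on primes is automatic, because $A[\xi]$ and $R[\xi,t]$ agree away from $\fm$. For the maps of \cite{RS} with identity support one has $m=e-1$. This recovers the generators in \cite[Theorem 2.6]{RS}, as well as \cite[Theorem B]{W}.

\subsection{Regularity of the base ideal and its powers}

We return to $f,g\in R$. In \cite[Theorem 2.6(3)]{HS} the regularity of $J$ is bounded under the hypothesis $\dim R/I\leq1$. Part (a) below is the standard computation for a basic double link, and gives an exact value in any dimension. Part (b) extends the upper bound to all powers.

\begin{Proposition}
Put $r_i=\reg L^i-id$ for $i\geq0$.
\begin{enumerate}
\item[{\rm (a)}] $\reg J=\max\{\reg L+e,\ d+2e-1\}$.
\item[{\rm (b)}] If $f$ is transversal, then for all $b\geq1$,
$$\reg J^b\leq b(d+e)+\max\big\{r_b,\ e-1+\max_{0\leq i<b}r_i\big\}.$$
\end{enumerate}
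\end{Proposition}
\begin{proof}
(a) We have $J=fL+(g)$ and $fL\cap(g)=(fg)$. This gives an exact sequence
$$0\to R(-d-2e)\to L(-e)\oplus R(-d-e)\to J\to0 .$$
If $g\in I$, then $g\in\fm L$, the mapping cone is minimal, and the formula follows. If $g\notin I$, then $g$ is a minimal generator of $L$, and $R(-d-2e)$ cancels against it. In that case $L$ has a minimal syzygy of degree greater than $d+e$, so its regularity is attained in positive homological degree. Hence $\reg J=\reg L+e\geq d+2e$.

(b) Consider the part of degree $b$ in $t,z$ of multiplication by $q$ on $B[z]$. It is an injection
$$\bigoplus_{0\leq i<b}L^i(id-e)\longrightarrow\bigoplus_{0\leq i\leq b}L^i(id).$$
The regularity of its cokernel is at most the maximum in the statement. By (\ref{division}), this cokernel modulo its $\fm$-torsion is $J^b(b(d+e))$. Factoring out the $\fm$-torsion does not increase the regularity.
\end{proof}

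\end{document}
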